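\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Lipschitz Subsets of Finite Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an Erd\H os--Szekeres-type problem of Matou\v sek. Among $n$ points in $\R^d$, how many must lie on the graph of a Lipschitz function of $d-1$ of the coordinates? In $\R^3$, with Lipschitz constant $2$, Matou\v sek beat the trivial bound $\sqrt n$ by a factor tending to infinity. We improve this to $n^{1/2+\varepsilon}$, which fails for every smaller constant. With Lipschitz constant $C$ in $\R^d$, we find $n^{(1-1/d)(1-1/C^2)}$ points. For fixed $d\geq 3$, a construction shows that the loss in the exponent, of order $C^{-2}$, is correct up to a factor of order $\log C$.
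\end{abstract}

\maketitle

\section{Introduction}

This note is about a problem of Matou\v sek on finite point sets. We begin with the definitions and with what is known.

\begin{defn}
A set in $\R^d$ is $C$-Lipschitz in the $i$-th coordinate if any two of its points, $x$ and $y$, satisfy
\[
|x_i-y_i|\leq C\max_{j\neq i}|x_j-y_j|.
\]
It is $C$-Lipschitz if this holds for some $i$. We write $f_d(n,C)$ for the largest integer such that every $n$-point set in $\R^d$ has a $C$-Lipschitz subset of that size.
\end{defn}

After a rotation by $45^\circ$, the Erd\H os--Szekeres theorem \cite{ES} says that $f_2(n,1)\geq\sqrt n$. The same bound holds in all higher dimensions. In the other direction, the integer grid gives $f_d(n,C)=O(n^{1-1/d})$.

Laczkovich asked whether every set of positive measure in $\R^d$ has a Lipschitz map onto a cube. Motivated by this, Matou\v sek \cite{M1} asked whether $f_d(n,C)=\Omega(n^{1-1/d})$ for a suitable $C$. Alberti, Cs\"ornyei and Preiss showed that the answer is no (see \cite{M2,ACP}). Matou\v sek \cite{M2} then used the Ruzsa--Szemer\'edi theorem \cite{RSz} to prove that $f_3(n,2)/\sqrt n\to\infty$. To our knowledge, no polynomial improvement on $\sqrt n$ has been proved, and the following problem has remained open.

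\begin{prob}\label{Problem}
Is $f_3(n,2)=\Omega(n^{1/2+\varepsilon})$ for some $\varepsilon>0$? How close to $1-1/d$ is the exponent of $f_d(n,C)$ when $C$ is large?
\end{prob}

There is a related result in harmonic analysis. If the ratio of the largest to the smallest distance is polynomial in $n$, then Guth's multilinear Kakeya estimate for Lipschitz curves \cite{Gu} gives a subset of size $n^{1-1/d-\varepsilon}$ for large $C$. That estimate loses a power of the ratio, so it does not cover arbitrary point sets.

A direct application of the Ruzsa--Szemer\'edi theorem cannot answer the first question, because that theorem admits no power saving. We apply it to an auxiliary graph instead, as in Solymosi's proof that dense linear hypergraphs contain wickets \cite{So}. He merges pairs of vertices into single objects along a random matching and records small configurations as the edges of a dense auxiliary graph. He then applies the Ruzsa--Szemer\'edi theorem to that graph and translates the outcome back. We merge the points lying in a small cell, with the cells chosen geometrically rather than at random. Our auxiliary graph is dense even though the original triple system is polynomially sparse.

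The closest earlier argument of this kind is due to Gowers and Long \cite{GL}. They turned a removal-lemma bound for $2$-increasing sequences into a power saving by induction on boxes. The extremal subset in our proof plays the role of their induction hypothesis.

\section{The Main Result}

In this section we answer both questions of Problem \ref{Problem}. The first theorem uses the auxiliary graph. The second has a short entropy proof and gives an explicit exponent. In $\R^3$ that exponent exceeds $1/2$ exactly when $C>2$, so the second theorem does not imply the first. The third theorem is a quantitative form of the negative answer of Alberti, Cs\"ornyei and Preiss.

\begin{thm}\label{Main}
There is an $\varepsilon>0$ such that $f_3(n,2)=\Omega(n^{1/2+\varepsilon})$.
\end{thm}

\begin{thm}\label{Explicit}
For all $d\geq2$, $C>1$ and $n\geq 1$,
\[
f_d(n,C)\geq n^{\left(1-\frac1d\right)\left(1-\frac1{C^2}\right)}.
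\]
\end{thm}

\begin{thm}\label{Upper}
There is an absolute constant $c>0$ such that for any fixed $d\geq3$ and $C\geq2$,
\[
f_d(n,C)=O\Big(n^{1-\frac1d-\frac{c}{dC^2\log C}}\Big).
\]
\end{thm}

All three proofs use the following partial orders. Write $x<_iy$ if
\[
y_i-x_i>C|y_j-x_j|\qquad\text{for every } j\neq i.
\]
The antichains of $<_i$ are the sets that are $C$-Lipschitz in the $i$-th coordinate. For a finite set $S$, let $w_i$ be the size of its largest antichain in $<_i$. By Dilworth's theorem \cite{Di}, $S$ has a partition $V_i$ into $w_i$ chains of $<_i$. We call them the chains of \emph{type} $i$. The defining inequalities are strict, so a small perturbation of $S$ does not increase any $w_i$.

We use the Ruzsa--Szemer\'edi theorem \cite{RSz} in the form of the triangle removal lemma.

\begin{thm}\label{Removal}
For every $\alpha>0$ there is a $\beta>0$ with the following property. If a tripartite graph with three classes of size $t$ cannot be made triangle-free by deleting fewer than $\alpha t^2$ edges, then it has at least $\beta t^3$ triangles.
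\end{thm}

\subsection{Proof of Theorem \ref{Main}}
\begin{proof}
Here $d=3$ and $C=2$, and all distances are taken in the maximum norm. We need two properties of the chains.

First, let $u$ be the difference of two points of a chain of type $i$, and let $v$ be the difference of two points of a chain of type $j\neq i$. Either may be zero. Then
\begin{equation}\label{transversal}
\max(\|u\|,\|v\|)\leq2\|u-v\|.
\end{equation}
Indeed, if $\|u\|\geq\|v\|$, then $\|u-v\|\geq|u_i|-|v_i|\geq\|u\|-\|v\|/2\geq\|u\|/2$. The other case is symmetric.

Second, for $\sigma\in\{\pm1\}^3$ put $\ell_\sigma(x)=\sigma_1x_1+\sigma_2x_2+\sigma_3x_3$. Since $C=2$,
\begin{equation}\label{monotone}
x<_iy\quad\text{implies}\quad\sigma_i\big(\ell_\sigma(y)-\ell_\sigma(x)\big)>0.
\end{equation}

Next we fix the constants. Let $B\geq 1$ be an absolute constant with the following \emph{packing property}: for any point $a$ and any $\tau>0$, at most $B$ dyadic cubes have side between $\tau/30$ and $\tau$ and distance at most $5\tau$ from $a$. (Dyadic cubes are half-open.) Put $K=12B$, and let $\beta$ be given by Theorem \ref{Removal} for $\alpha=1/(16K^2B)$. Choose, in this order, an integer $r$, numbers $\delta,\gamma\in(0,1)$, and $\theta\in[3/5,2/3)$ such that
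\begin{gather*}
4(2K)^{3/2}r^{-1/2}<\beta,\qquad 2B\sqrt r\,\delta^{1/6}\leq\tfrac1{12},\\
3Br^4(2/\delta)^3\gamma^{1/6}\leq\tfrac14,\qquad \gamma^{1/\theta-3/2}\geq\tfrac12 .
\end{gather*}
Finally, put $A=\max(r,1/\delta)$. We will show that every finite $S\subset\R^3$ satisfies
\[
|S|\leq A(w_1w_2w_3)^\theta .
\]
This proves the theorem, as $1/(3\theta)>1/2$. Suppose that some $S$ violates the inequality. After a perturbation, the three coordinates and all the functions $\ell_\sigma$ are injective on $S$.

\medskip
\noindent
The argument has seven steps.
\begin{enumerate}
\item \emph{An extremal subset.} For $X\subseteq S$, let $v_i(X)$ be the number of chains in $V_i$ that meet $X$. Choose a nonempty $T\subseteq S$ maximizing
\[
\frac{|T|}{\big(v_1(T)v_2(T)v_3(T)\big)^\theta}.
\]
The maximum exceeds $A$, so $|T|>A$. From now on, we replace each chain by its intersection with $T$ and drop the empty ones. For $X\subseteq\R^3$ put
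\[
\mu(X)=\frac{|X\cap T|}{|T|},\qquad \nu_i(X)=\frac{v_i(X\cap T)}{v_i(T)}.
\]
We call $\mu(X)$ the \emph{mass} of $X$. By the choice of $T$,
\begin{equation}\label{box}
\nu_1(X)\nu_2(X)\nu_3(X)\geq\mu(X)^{1/\theta}\geq\mu(X)^{5/3}.
\end{equation}

\item \emph{Cubes.} On each axis choose between $1$ and $2/\delta$ cut points, none of them a coordinate of a point of $T$, so that each resulting interval contains the coordinates of at most $\delta|T|$ points of $T$. Let $N$ be the product of the three sets of cut points. Then $|N|\leq(2/\delta)^3$, and any axis-parallel cube missing $N$ has mass at most $\delta$.

Let $\rho(x)=\dist(x,N)$. Take the Whitney decomposition of $\R^3\setminus N$, that is, the maximal dyadic cubes $Q$ with $\dist(Q,N)\geq10s(Q)$, where $s(Q)$ is the side of $Q$. From now on, \emph{cube} means one of these. The cubes are disjoint, they cover $T$, and each has mass at most $\delta$. By maximality,
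\begin{equation}\label{whitney}
10s(Q)\leq\rho(x)\leq22s(Q)\qquad\text{for } x\in Q.
\end{equation}

We claim that two chains $\Gamma,\Gamma'$ of different types meet at most $B$ common cubes. Let $Q$ be a largest common cube, of side $s$, and let $Q'$ be any common cube. Pick $a\in\Gamma\cap Q$, $b\in\Gamma'\cap Q$, $a'\in\Gamma\cap Q'$ and $b'\in\Gamma'\cap Q'$. The vectors $a-a'$ and $b-b'$ differ by at most $2s$, so $\|a-a'\|\leq4s$ by \eqref{transversal}. Hence $\rho(a')\geq6s$, and $s(Q')\geq6s/22$ by \eqref{whitney}. The packing property, with $\tau=s$, proves the claim. Averaging over pairs of chains, we get
\begin{equation}\label{pairs}
\sum_Q\nu_i(Q)\nu_j(Q)\leq B\qquad(i\neq j).
\end{equation}

\item \emph{Very light cubes carry little mass.} We show that
\begin{equation}\label{light}
\sum_Q\mu(Q)^{5/6}\leq3B|N|.
\end{equation}
For $x\in T$, let $o\in N$ be a point nearest to $x$. Take two of the three chains through $x$, say $\Gamma$ and $\Gamma'$, with $\tau=\dist(o,\Gamma)\geq\dist(o,\Gamma')$. Let $q\in\Gamma$ and $q'\in\Gamma'$ be their points nearest to $o$. Then $\|q-q'\|\leq2\tau$, so $\|x-q\|\leq4\tau$ by \eqref{transversal}. Therefore
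\begin{equation}\label{shell}
\dist(o,\Gamma)\leq\rho(x)\leq5\dist(o,\Gamma).
\end{equation}
Among any two chains through $x$, one satisfies \eqref{shell}. So at least two of the three do.

Split $T$ into at most $3|N|$ classes according to $o$ and a choice of two such types, $i$ and $j$. Let $Y$ be one of the classes. By \eqref{whitney}, \eqref{shell} and the packing property, a chain of type $i$ or $j$ meets $Y$ in at most $B$ cubes. Thus $\sum_Q\nu_i(Y\cap Q)\leq B$, and likewise for $j$. By \eqref{box} and the Cauchy--Schwarz inequality,
\[
\sum_Q\mu(Y\cap Q)^{5/6}\leq\sum_Q\sqrt{\nu_i(Y\cap Q)\nu_j(Y\cap Q)}\leq B.
\]
Summing over the classes gives \eqref{light}.

\item \emph{Slabs.} For each of the four pairs $\pm\sigma$, cut $\R^3$ into $r$ slabs of mass at most $2/r$ by level planes of $\ell_\sigma$ that avoid $T$. A \emph{region} is an intersection of four slabs, one from each family. There are at most $r^4$ regions.

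Say that a cube $Q$ is \emph{broken} for a chain $\Gamma$ if $\Gamma\cap Q$ meets more than one region. We claim that at most $4Br$ cubes are broken for $\Gamma$. By \eqref{monotone}, at most $4r$ points of $\Gamma$ lie in a different region than their successor in $\Gamma$. If $Q$ is broken, then one of these points, $a$, lies between two points of $\Gamma\cap Q$ in the order of the chain, possibly equal to the first. Then $\dist(a,Q)\leq s(Q)$, so $9s(Q)\leq\rho(a)\leq23s(Q)$. By the packing property, with $\tau=\rho(a)$, each $a$ accounts for at most $B$ cubes. This proves the claim.

Let $Y_i$ be the set of points of $T$ whose cube is broken for their chain of type $i$. Then $\sum_Q\nu_1(Y_1\cap Q)\leq4Br$. By \eqref{box}, \eqref{pairs} and the Cauchy--Schwarz inequality,
\[
\sum_Q\mu(Y_1\cap Q)^{5/6}\leq\sum_Q\sqrt{\nu_1(Y_1\cap Q)\cdot\nu_2(Q)\nu_3(Q)}\leq2B\sqrt r .
\]
Every cube has mass at most $\delta$, so $\mu(Y_1)\leq2B\sqrt r\,\delta^{1/6}\leq1/12$. The same holds for $Y_2$ and $Y_3$. We delete these three sets, losing mass at most $1/4$.

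\item \emph{Merging the points.} Two remaining points belong to the same \emph{cell} if they lie in the same cube and the same region. A chain meets at most one cell in each cube. Hence two chains of different types meet at most $B$ common cells, and
\begin{equation}\label{cellpairs}
\sum_X\nu_i(X)\nu_j(X)\leq B\qquad(i\neq j),
\end{equation}
where $X$ runs over the cells.

Delete the cells of mass less than $\gamma$. A cube contains at most $r^4$ cells, so by \eqref{light} we lose mass at most $3Br^4|N|\gamma^{1/6}\leq1/4$. Also delete every cell with $\nu_i(X)\nu_j(X)>K\mu(X)$ for some $i\neq j$. By \eqref{cellpairs}, this loses mass at most $3B/K=1/4$. Call the surviving cells \emph{good}. Their total mass is at least $1/4$.

For a good cell, \eqref{box} and the choice of $\theta$ give
\[
\nu_1(X)\nu_2(X)\nu_3(X)\geq\mu(X)^{3/2}/2.
\]
So the three numbers $\nu_i(X)\nu_j(X)$ have product at least $\mu(X)^3/4$, and we conclude that
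\begin{equation}\label{balanced}
\frac{\mu(X)}{4K^2}\leq\nu_i(X)\nu_j(X)\leq K\mu(X)\qquad(i\neq j).
\end{equation}

\item \emph{The auxiliary graph.} The vertices of $G$ are the chains. Two chains of different types are adjacent if they meet a common good cell. To equalize the three classes, put $t=v_1(T)v_2(T)v_3(T)$ and replace each chain of type $i$ by $t/v_i(T)$ twins.

A good cell $X$ gives a complete tripartite subgraph of $G$ with parts of sizes $\nu_i(X)t$. A complete tripartite graph with parts of sizes $a\leq b\leq c$ contains $ab$ edge-disjoint triangles. So by \eqref{balanced}, the cell $X$ supplies at least $\mu(X)t^2/(4K^2)$ edge-disjoint triangles. Together the good cells supply at least $t^2/(16K^2)$ triangles, counted with multiplicity, and no edge is used more than $B$ times. At least $\alpha t^2$ edges must be deleted to destroy them all. By Theorem \ref{Removal}, the graph $G$ has at least $\beta t^3$ triangles.

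\item \emph{Locating the triangles.} Let the chains $\Gamma_1,\Gamma_2,\Gamma_3$, of types $1,2,3$, form a triangle, and let $X_{ij}$ be a good cell meeting both $\Gamma_i$ and $\Gamma_j$. Move along $\Gamma_1$ from $X_{13}$ to $X_{12}$, along $\Gamma_2$ from $X_{12}$ to $X_{23}$, and along $\Gamma_3$ from $X_{23}$ back to $X_{13}$. Put $\sigma_i=-1$ if the move along $\Gamma_i$ goes down in the order $<_i$, and $\sigma_i=1$ otherwise. By \eqref{monotone}, none of the three moves decreases $\ell_\sigma$. Each cell lies in a single slab of the family of $\ell_\sigma$, and we return to the first cell. Therefore all three cells lie in the same slab.
\end{enumerate}

\medskip
\noindent
It remains to count. For a slab $Z$, let $G_Z$ be the subgraph of $G$ given by the good cells inside $Z$. By step (7), every triangle of $G$ belongs to one of the $4r$ graphs $G_Z$. By \eqref{balanced}, $G_Z$ has at most $e=2Kt^2/r$ edges between any two classes. By the Loomis--Whitney inequality, such a tripartite graph has at most $e^{3/2}$ triangles. Hence $G$ has at most
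\[
4r\,(2K/r)^{3/2}t^3<\beta t^3
\]
triangles, contradicting step (6).
\end{proof}

\subsection{Proof of Theorem \ref{Explicit}}

In this proof an extremal probability distribution replaces the extremal subset. The entropy formulation of Loomis--Whitney-type inequalities is well known (see \cite{CC}), as is the passage from an entropy inequality to a variance inequality by a second-order expansion.

\begin{proof}
Let $S\subset\R^d$ have $n$ points, and fix $\lambda$ with $0<\lambda<(d-1)(1-C^{-2})$. For a probability distribution $\mu$ on $S$, let $x$ be a random point with distribution $\mu$. Let $\Gamma_i\in V_i$ be the chain containing $x$, and let $\mu_i$ be the distribution of $\Gamma_i$. Writing $H$ for the entropy with natural logarithms, choose $\mu$ to maximize
\[
\Phi(\mu)=\lambda H(\mu)-\sum_{i=1}^dH(\mu_i).
\]

Let $g$ be a function on $S$ with $\E g=0$. For small $|t|$, the measure $(1+tg)\mu$ is a probability distribution, and it induces $(1+t\,\E[g\mid\Gamma_i])\mu_i$ on $V_i$. The second derivative of $H((1+tg)\mu)$ at $t=0$ is $-\E g^2$, and similarly for the induced distributions. Since $\mu$ is a maximum,
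\[
\sum_{i=1}^d\Var\big(\E[g\mid\Gamma_i]\big)\leq\lambda\Var(g).
\]
By the law of total variance, this is the same as
\begin{equation}\label{poincare}
(d-\lambda)\Var(g)\leq\sum_{i=1}^d\E\Var(g\mid\Gamma_i).
\end{equation}

Apply \eqref{poincare} to the centered coordinate functions. Any two points $x,y$ of a chain of type $i$ satisfy $|x_j-y_j|\leq|x_i-y_i|/C$ for $j\neq i$. A variance is half the mean squared difference of two independent copies, so
\[
\E\Var(x_j\mid\Gamma_i)\leq C^{-2}\,\E\Var(x_i\mid\Gamma_i)\leq C^{-2}\Var(x_i)\qquad(j\neq i).
\]
Also $\E\Var(x_i\mid\Gamma_i)\leq\Var(x_i)$. Summing \eqref{poincare} over the $d$ coordinates gives
\[
(d-\lambda)\sum_{j=1}^d\Var(x_j)\leq\Big(1+\frac{d-1}{C^2}\Big)\sum_{j=1}^d\Var(x_j).
\]
By the choice of $\lambda$, all these variances are zero. Thus $\mu$ is a point mass, and the maximum of $\Phi$ is $0$.

Now evaluate $\Phi$ at the uniform distribution on $S$. The $i$-th induced distribution has entropy at most $\log w_i$, so $w_1w_2\cdots w_d\geq n^\lambda$. Letting $\lambda$ tend to $(d-1)(1-C^{-2})$ completes the proof.
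\end{proof}

\subsection{Proof of Theorem \ref{Upper}}

\begin{proof}
We first construct a set in $\R^3$ for which $w_1w_2w_3$ is slightly smaller than the square of its size. Put
\[
k=\lfloor C\rfloor+1,\qquad m=k^2+1,\qquad M=4km,\qquad L=Mm.
\]
Let $\Lambda_+$ be the planar lattice generated by $(k,1)$ and $(-1,k)$, and let $\Lambda_-$ be generated by $(k,-1)$ and $(1,k)$. Both contain $m\Z^2$ with index $m$. Define
\[
S=\Big(\big(\Lambda_+\cap[0,L)^2\big)\times\{0\}\Big)\cup\Big(\big(\Lambda_-\cap[0,L)^2\big)\times\{km\}\Big).
\]
It has $n_0=2M^2m$ points. We denote the coordinates by $x,y,z$.

Cut $[0,L)^2$ into half-open squares of side $m$. Each square contains $m$ points of each lattice. Match the two layers within each square. Since $km>Cm$, the matched pairs are chains of $<_3$, and so $w_3\leq M^2m$.

The lower layer is covered by the lines
\[
P_b:\ ky-x=bm\qquad(b\in\Z,\ -M<b<kM),
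\]
and the upper layer by the lines
\[
P'_b:\ ky+x=bm\qquad(b\in\Z,\ 0\leq b<(k+1)M).
\]
Since $k>C$, the points of $S$ on each line form a (possibly empty) chain of $<_1$. For $1\leq j\leq M-m$, we follow $P'_j$ by $P_{-j-k^2}$, and we follow $P_{kM-j}$ by $P'_{kM+j+k^2}$. No line is used twice.

To check that each joined pair is a chain, take $(x,y,z)\in S$ on the first line and $(x',y',z')\in S$ on the second. In the two cases, respectively,
\[
x'-x=k^2m+ky+ky'\qquad\text{and}\qquad x'-x=k^2m+k(L-y)+k(L-y').
\]
In both cases $x'-x$ is positive and at least $k\max(|y'-y|,|z'-z|)$, as required. Therefore
\[
w_1\leq2(k+1)M-2(M-m)=2(kM+m).
\]
The map $(x,y,z)\mapsto(y,x,km-z)$ preserves $S$, so $w_2=w_1$. Altogether,
\[
\frac{w_1w_2w_3}{n_0^2}\leq\frac1m\Big(k+\frac1{4k}\Big)^2\leq1-\frac1{3m}.
\]

Place $S$ in $\R^d$ by adding zero coordinates. Then $w_i=n_0$ for $i>3$, so
\[
W=w_1w_2\cdots w_d\leq n_0^{d-1}e^{-1/(3m)}.
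\]
For finite sets $S',S''$ and a sufficiently small $\eta>0$, consider the product $S'+\eta S''$. An antichain in it projects to an antichain of $S'$, and each fiber is an antichain of $S''$. So under this product the sizes multiply and each $w_i$ is submultiplicative.

Take the product of $t$ copies of each of the $d$ cyclic coordinate shifts of $S$. It has $n=n_0^{dt}$ points, and every $C$-Lipschitz subset has size at most
\[
W^t\leq n^{1-\frac1d-\frac1{3dm\log n_0}}.
\]
Here $m=O(C^2)$ and $\log n_0=O(\log C)$. For other values of $n$, take subsets.
\end{proof}

\section{Further Remarks}

The constant $2$ in Theorem \ref{Main} cannot be lowered, as a simple lattice example shows. We claim no novelty for the example. For $d\geq3$, let $u_i\in\R^d$ have $d-1$ in the $i$-th coordinate and $-1$ elsewhere, so that $u_1+\dots+u_d=0$. Consider the $m^{d-1}$ points
\[
a_1u_1+\dots+a_{d-1}u_{d-1}\qquad(a_1,\dots,a_{d-1}\in\{1,\dots,m\}).
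\]
For each $i$, they are covered by at most $(d-1)m^{d-2}$ lines parallel to $u_i$. If $C<d-1$, these lines are chains, so $f_d(n,C)=O(n^{1-1/(d-1)})$. The exponent in Theorem \ref{Explicit} tends to $1-1/(d-1)$ as $C$ increases to $d-1$, so that theorem is sharp in this limit. In $\R^3$ we have $f_3(n,C)=\Theta(\sqrt n)$ for $1\leq C<2$, and Theorem \ref{Main} shows that the exponent jumps at $C=2$. We do not know whether it jumps at $C=d-1$ when $d\geq4$.

We have not determined the exact exponent for any fixed $C\geq2$ in $\R^3$. The $\varepsilon$ in Theorem \ref{Main} comes from the removal lemma and is tiny. For large $C$, the remaining question is whether the factor $\log C$ in Theorem \ref{Upper} can be removed.

Szab\'o and Tardos \cite{ST} studied the analogous problem in which the three cones are replaced by the four pairs of opposite octants of $\R^3$. A polynomial improvement on $\sqrt n$ for that problem is asked for in \cite{ST2}. Our proof does not apply there, because neighboring octants share a face and \eqref{transversal} fails.

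\end{document}
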